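\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\ssat}{ssat}
\DeclareMathOperator{\wt}{wt}

\title{Sharp lower bounds on the saturation number for general and triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cameron and Puleo bounded the saturation number $\sat(n,H)$ from below using the degrees and triangles at an edge of $H$. Buchanan and Rombach used the degrees of neighboring vertices instead, and obtained stronger bounds for triangle-free graphs under additional hypotheses. We prove a common strengthening of the two general bounds, and we determine the best possible bound in terms of the Buchanan--Rombach parameters $k_0$ and $k_1'$ for all of their values. We then show that both triangle-free bounds hold whenever $k_1'>k_0$, without the additional hypotheses, and are sharp throughout this range. As an application, the diameter-$4$ caterpillar whose three internal vertices have degree $s+1$ has saturation number $(s+2/(s+2))n/2+O(1)$, which closes a gap left by Buchanan and Rombach.
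\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ is \emph{$H$-semisaturated} if, for all nonadjacent $x$ and $y$, the edge $xy$ lies in a copy of $H$ in $G+xy$. It is \emph{$H$-saturated} if it also contains no copy of $H$. The least sizes of such graphs of order $n$ are denoted $\ssat(n,H)$ and $\sat(n,H)$, so $\ssat(n,H)\le\sat(n,H)$. Erd\H{o}s, Hajnal, and Moon~\cite{EHM} found the saturation numbers of cliques. K\'aszonyi and Tuza~\cite{KT} showed that $\sat(n,H)$ is bounded if $H$ has an isolated edge and is otherwise of order $n$; see~\cite{survey} for a survey.

Throughout, $H$ has at least one edge and no isolated edge, $n\ge|H|$, and $c$ denotes a constant depending only on $H$. The known general lower bounds are stated in terms of weights on the edges of $H$.

\begin{defn}
A \emph{flank} of an edge $uv$ is a vertex of $(N(u)\cup N(v))-\{u,v\}$. Let $\wt_1(uv)$ be the largest degree of a flank of $uv$, and let
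\[
\wt_0(uv)=\max\{d(u),d(v)\}-1,\qquad \wt_{\rm CP}(uv)=\wt_0(uv)+|N(u)\cap N(v)|.
\]
The minima of $\wt_0$, $\wt_1$, and $\wt_{\rm CP}$ over $E(H)$ are $k_0$, $k_1$, and $\kappa$. The minimum of $\wt_1$ over the edges with $\wt_0=k_0$ is $k_1'$.
\end{defn}

Cameron and Puleo~\cite{CP} proved that $\sat(n,H)\ge\kappa n/2-c$. Buchanan and Rombach~\cite{BR} proved that
\begin{align}
\ssat(n,H)&\ge\Big(k_0+\frac{k_1'-k_0}{k_1'+1}\Big)\frac n2-c,\label{br1}\\
\ssat(n,H)&\ge\Big(k_0+\frac{k_1'-k_0}{k_1'}\Big)\frac n2-c\qquad\text{if }k_1>k_0,\label{br2}
\end{align}
along with a refinement involving a fourth parameter. As they observed, their bounds and that of Cameron and Puleo are incomparable. Our first theorem uses triangles and flanks together.

\begin{defn}
For an edge $uv$ of $H$, let $\gamma(uv)$ be the maximum of $0$ and the numbers
\[
\frac{d(w)+\tau_w-\kappa}{d(w)-\tau_w+1},\qquad \tau_w=|N(u)\cap N(v)\cap N(w)|,
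\]
where $w$ ranges over the flanks adjacent to exactly one of $u$ and $v$. Let $\gamma$ be the minimum of $\gamma(uv)$ over the edges with $\wt_{\rm CP}(uv)=\kappa$.
\end{defn}

\begin{thm}\label{thm:cp}
For every graph $H$, we have $\ssat(n,H)\ge(\kappa+\gamma)n/2-c$.
\end{thm}

This contains the Cameron--Puleo bound, and it also contains~\eqref{br1}. Indeed, either $\kappa\ge k_0+1$, or the edges minimizing $\wt_{\rm CP}$ minimize $\wt_0$ and lie in no triangle, in which case $\gamma\ge(k_1'-k_0)/(k_1'+1)$.

When $k_1'\le k_0$, the results of~\cite{BR} give only $k_0n/2-c$. We improve this whenever $k_1'\ge2$.

\begin{thm}\label{thm:small}
If $k_1'\le k_0$, then
\[
\ssat(n,H)\ge\Big(k_0+\min\Big\{\frac1{k_0+2},\ \frac{k_1'-1}{k_1'-1+(k_0+1)(k_0+2-k_1')}\Big\}\Big)\frac n2-c.
\]
\end{thm}

Our main result concerns triangle-free graphs.

\begin{thm}\label{thm:tf}
If $H$ is triangle-free and $k_1'>k_0$, then
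\[
\ssat(n,H)\ge\Big(k_0+\frac{k_1'+1-k_0}{k_1'+2}\Big)\frac n2-c.
\]
If moreover $k_1>k_0$, then
\[
\ssat(n,H)\ge\Big(k_0+\frac{k_1'+1-k_0}{k_1'+1}\Big)\frac n2-c.
\]
\end{thm}

These inequalities were proved in~\cite{BR} under either of two hypotheses. One is that $k_1'\ge k_0+\sqrt{2k_0+1}$. The other is that $k_1'\ge k_0+2$ and each edge minimizing $\wt_0$ has an endpoint of degree $k_0+1$ with a neighbor of degree at least $k_1'$. Both exclude the case $k_1'=k_0+1$, which takes most of our effort. That case includes the caterpillar $P_5^{s-1}$, a five-vertex path with $s-1$ leaves added at each internal vertex. Buchanan and Rombach placed its coefficient of $n/2$ between $s+2/(s+3)$ and $s+2/(s+2)$, and suggested that the latter may be correct.

\begin{cor}\label{cor:cat}
For every $s\ge1$, both $\sat(n,P_5^{s-1})$ and $\ssat(n,P_5^{s-1})$ equal $\big(s+\frac2{s+2}\big)\frac n2+O(1)$.
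\end{cor}

Finally, none of these coefficients can be increased. We say that $H$ \emph{attains} a bound if $\sat(n,H)$ is within a constant of it for infinitely many $n$.

\begin{thm}\label{thm:sharp}
Let $k$ and $t$ be positive integers. If $t\le k$, the bound of Theorem~\ref{thm:small} is attained by a graph with $k_0=k$ and $k_1'=t$. If $t>k$, then each of \eqref{br1}, \eqref{br2}, and the two bounds of Theorem~\ref{thm:tf} is attained by such a graph satisfying the hypotheses of that bound. Theorem~\ref{thm:cp} is attained by infinitely many graphs for which it exceeds the bounds of~\cite{BR,CP} by a term linear in $n$.
\end{thm}

Section~\ref{sec:gen} proves Theorems~\ref{thm:cp} and~\ref{thm:small}. Theorem~\ref{thm:tf} combines Lemmas~\ref{lem:far}, \ref{lem:cat}, and~\ref{lem:last} of Section~\ref{sec:tf}, and Theorem~\ref{thm:sharp} combines Examples~\ref{ex:star}--\ref{ex:tf2}. The proof of Theorem~\ref{thm:cp} starts from the count used in~\cite{CP}. The partition by degrees, the count of vertices with a single neighbor of high degree, and the constructions from stars and double stars come from~\cite{BR}. The principal new idea is to apply the weight conditions to edges of a new copy of $H$ other than the edge just added.

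\subsection{Definitions and notation}

Graphs are finite and simple, with order $|G|$ and size $\|G\|$. We write $mG$ for $m$ disjoint copies of $G$, and $\vee$ for the join. The double star $S_{a,b}$ is the tree whose two adjacent centers have degrees $a$ and $b$. The caterpillar $C(a,b,a')$ is the tree whose non-leaves form a three-vertex path, its \emph{spine}, with degrees $a,b,a'$ in order. Implicit constants depend only on $H$. From now on, $k=k_0$ and $t=k_1'$.

\section{Lower bounds for arbitrary graphs}\label{sec:gen}

Let $G$ be an $H$-semisaturated graph of order $n$. A vertex of $G$ is \emph{low} if its degree is at most $k$, and \emph{big} otherwise. For nonadjacent $x$ and $y$, fix a copy $F_{xy}$ of $H$ in $G+xy$ containing $xy$. A vertex is \emph{heavy} in $F=F_{xy}$ if its degree in $F$ is at least $k+1$. Every heavy vertex other than $x$ and $y$ is big. Flanks are taken in $F$, while degrees and adjacency refer to $G$ unless stated otherwise. The definitions give the following properties.
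\begin{enumerate}[(F1)]
\item Every edge of $F$ has a heavy endpoint.
\item Every edge of $F$ whose endpoints have $F$-degree at most $k+1$ has a flank of $F$-degree at least $t$.
\item If $k_1>k$, every edge of $F$ has a heavy flank.
\end{enumerate}

\begin{prop}\label{prop:charge}
Let $\mu\ge1$. Give each low vertex charge $-1$ and each big vertex $v$ charge $\mu(d(v)-k)-1$. If the total charge is at least $-O(1)$, then $\|G\|\ge(k+1/\mu)n/2-O(1)$.
\end{prop}

\begin{proof}
By (F1), the vertices of degree less than $k$ form a clique, so there are at most $k$ of them. Hence $2\|G\|\ge kn-k^2+\sum_{v\text{ big}}(d(v)-k)$. By hypothesis, the last sum is at least $n/\mu-O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cp}]
Since $\wt_0(uv)\ge|N(u)\cap N(v)|$, we have $2\tau_w\le\kappa$ for edges minimizing $\wt_{\rm CP}$, and so $\gamma<1$. We may therefore assume that a vertex $x_0$ of minimum degree has degree at most $\kappa$. Let $A=N(x_0)$. For $y\notin A$, put $a(y)=|N(y)\cap A|$ and $\omega(y)=d(y)+a(y)$. Then
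\[
2\|G\|\ge\sum_{y\notin A}\omega(y).
\]
For $y\notin A\cup\{x_0\}$, the edge $x_0y$ of $F_{x_0y}$ has $\wt_0\le d(y)$ and lies in at most $a(y)$ triangles, so $\omega(y)\ge\kappa$. This settles the case $\gamma=0$, so assume $\gamma>0$.

Call $w\notin A$ a \emph{donor} if
\begin{equation}\label{donor}
d(w)+a(w)-\kappa-\gamma\big(d(w)-a(w)+1\big)\ge0.
\end{equation}
The left side increases with both $d(w)$ and $a(w)$. Non-donors outside $A$ have degree less than $(\kappa+1)/(1-\gamma)$. Let $U$ consist of the vertices $y\notin A$ with $\omega(y)=\kappa$ and no donor neighbor.

Suppose that $x,y\in U$ are nonadjacent, have the same neighbors in $A$, and have no common neighbor outside $A$. Then $d(x)=d(y)$. In $F_{xy}$, the edge $xy$ has $\wt_0\le d(x)$ and lies in at most $a(x)$ triangles. As $\omega(x)=\kappa$, both are equalities. Thus $xy$ minimizes $\wt_{\rm CP}$, and the common neighbors of $x$ and $y$ in $F_{xy}$ are exactly the vertices of $N(x)\cap A$.

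Take a flank $w$ realizing $\gamma(xy)\ge\gamma$. It is not a common neighbor in $F_{xy}$, so $w\notin A$. Its degree is at least its $F_{xy}$-degree, and $a(w)\ge\tau_w$. Hence $w$ is a donor, a contradiction. The vertices of $U$ and their neighbors outside $A$ have bounded degree, and $A$ has at most $2^\kappa$ subsets, so it follows that $|U|=O(1)$.

Give each $y\notin A$ charge $\omega(y)$, and let each donor send $\gamma$ to every neighbor outside $A$. By~\eqref{donor}, donors retain at least $\kappa+\gamma$. Every other vertex outside $A\cup U\cup\{x_0\}$ either starts with at least $\kappa+1$, or starts with $\kappa$ and receives at least $\gamma$. Summing the charges proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The case $t=1$ follows from (F1), so let $t\ge2$. Let $W$ be the set of low vertices with at least $t-1$ big neighbors. Let $U$ be the set of low vertices with no big neighbor and no neighbor in $W$.

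Suppose that $x,y\in U$ are nonadjacent and have no common neighbor. By (F2), the edge $xy$ has a flank $w$ of $F_{xy}$-degree at least $t$. Since $w$ is low, (F1) shows that all its neighbors in $F_{xy}$ are heavy. Only one of them is $x$ or $y$, so $w\in W$, a contradiction. Thus any two vertices of $U$ are joined by a path of length at most two through low vertices, and $|U|\le k^2+1$.

Put
\[
\beta=\max\Big\{1,\frac{k-t+2}{t-1}\Big\},\qquad \mu=1+(k+1)\beta,
\]
and assign the charges of Proposition~\ref{prop:charge}. A big vertex of degree $d$ has charge at least $(d-k)(k+1)\beta\ge d\beta$, and it sends $\beta$ to each neighbor. A vertex of $W$ receives at least $k-t+2$. It keeps $1$ and sends $1$ to each of its at most $k-t+1$ low neighbors. Now only vertices of $U$ have negative charge, and $1/\mu$ is the minimum in the statement.
\end{proof}

We turn to constructions. The following observation lets us use different components of $H$ for different nonedges.

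\begin{prop}\label{prop:union}
Let $\mathcal F$ be a finite set of connected graphs, one of which has a leaf. Suppose that $G_0$ contains no member of $\mathcal F$, but adding any edge to $2G_0$ creates one. If $H$ is the disjoint union of the members of $\mathcal F$, then $K_{|H|-1}\cup mG_0$ is $H$-saturated for all $m\ge1$.
\end{prop}

\begin{proof}
A copy of $H$ would have to lie in the clique, which is too small. A new edge leaving the clique serves as a pendant edge of $H$. Any other new edge creates one component of $H$ outside the clique, and the remaining components fit inside it.
\end{proof}

Given a graph $Q$, form its \emph{completion} $G_0$ as follows. Take $2k$ copies of $Q$, and for each vertex $y$ with $d_Q(y)<k$, put a $(k-d_Q(y))$-regular bipartite graph on the $2k$ copies of $y$. The average degree of $G_0$ is $k+|Q|^{-1}\sum_{v\text{ big}}(d_Q(v)-k)$.

For each nonedge $xy$ of $2G_0$ we will choose a \emph{core}, a set of vertices that contains $x$ and whose members have degree at least $k+1$ in $2G_0+xy$. The edges of $2G_0+xy$ meeting the core form a member of $\mathcal F$. This graph satisfies (F1). If the core is a connected set of three vertices, every edge has a flank in the core, and hence a heavy flank. We also add a tree to $\mathcal F$, which supplies a leaf and makes $k_0$ and $k_1'$ exactly $k$ and $t$. For $2\le t\le k+1$, let $T_t$ be the tree whose root has $t$ children, each adjacent to $k$ leaves. It has $k_0=k$ and $k_1'=t$.

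\begin{ex}\label{ex:star}
Let $t>k$ and $Q=K_{1,t}$. If an endpoint $x$ of the nonedge is big, use the core $\{x\}$. Otherwise let $z$ be the big neighbor of $x$, and use $\{x,z\}$ if $t\ge k+2$ and $\{x,y,z\}$ if $t=k+1$. In every case (F2) holds. Add $S_{k+1,t}$ if $t\ge k+2$, and $T_t$ if $t=k+1$. Each member of $\mathcal F$ has a vertex of degree $t+1$ or two adjacent vertices of degree greater than $k$, and $G_0$ has neither. The resulting $H$ attains~\eqref{br1}. It has $\kappa=k$ and $\gamma=(t-k)/(t+1)$.

Now consider $K_j\vee H$ with $j\ge1$. The value of $\wt_{\rm CP}$ on an old edge rises by $2j$, and new edges have $\wt_{\rm CP}\ge|H|+2j-2>k+2j$. Both $d(w)$ and $\tau_w$ rise by $j$, so $\gamma$ is unchanged. Joining $K_j$ to an $H$-saturated graph gives a $(K_j\vee H)$-saturated graph~\cite{KT}. Hence $K_j\vee H$ attains Theorem~\ref{thm:cp}, with coefficient $k+2j+\gamma$. The coefficient from~\cite{CP} is $k+2j$, and those from~\cite{BR} are less than $k+j+1$.
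\end{ex}

\begin{ex}
Let $t>k$ and $Q=S_{t,t}$, and write $z'$ for the big neighbor of a big vertex $z$. If an endpoint $x$ is low, with big neighbor $z$, use the core $\{x,z,z'\}$. If both endpoints are big, use $\{x,y,x'\}$. Then (F2) holds and every edge has a heavy flank. Add $C(k+1,t,k+1)$. Each member of $\mathcal F$ has a path on three vertices of degree greater than $k$, and $G_0$ has none. So $H$ has $k_1>k$ and attains~\eqref{br2}.
\end{ex}

\begin{ex}
Let $t\le k$. For $t=1$, take $H=K_{1,k+1}$ and disjoint copies of $K_{k+1}$. For $t\ge2$ and $\beta=1$, use Example~\ref{ex:star} with $k+1$ in place of $t$. Add $T_t$, which is not contained in $G_0$ because no vertex there has two big neighbors.

For $\beta>1$, obtain $Q$ from $K_{t-1,k+1}$ by attaching $k-t+1$ leaves to each vertex in the part of size $k+1$. Choose cores as follows.
\begin{itemize}
\item If an endpoint $x$ is big, use $\{x\}$.
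\item If both endpoints are low and $x$ is a copy of a leaf, attached to $w$, use $x$ together with the $t-1$ big neighbors of $w$. Then $w$ has degree $t$ and flanks every edge not containing it, and every edge containing $w$ has a flank in the core.
\item Otherwise use $x$, $y$, and a big neighbor of $x$.
\end{itemize}
Thus (F2) holds. Add $T_t$. Each member of $\mathcal F$ has a vertex of degree $k+2$, two adjacent vertices of degree $k+1$, or a vertex with $t$ neighbors of degree $k+1$. None of these occurs in $G_0$. In all cases, $H$ attains Theorem~\ref{thm:small}.
\end{ex}

\section{Lower bounds for triangle-free graphs and saturation numbers of caterpillars}\label{sec:tf}

Let $H$ be triangle-free with $t>k$, and let $G$ be $H$-semisaturated. A vertex is \emph{full} in $F_{xy}$ if all its edges in $G+xy$ belong to $F_{xy}$. A heavy low vertex is full. So is a vertex other than $x,y$ whose degrees in $G$ and $F_{xy}$ both equal $t$. We use the absence of triangles in the following form.
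\begin{enumerate}
\item[(F4)] A triangle of $G+xy$ contains at most one full vertex, and no common neighbor of $x$ and $y$ is full.
\end{enumerate}

\subsection{Private neighbors}

A low vertex $x$ is a \emph{private neighbor} of a vertex $z$ of degree $t$ if $z$ is the only neighbor of $x$ with degree at least $t$. A big vertex is \emph{lonely} if it has no big neighbor.

\begin{prop}\label{prop:cliques}
Each of the following sets of low vertices is a clique, and so has at most $k+1$ elements:
\begin{enumerate}[(a)]
\item those with no neighbor of degree at least $t$;
\item the private neighbors of vertices that have at least two private neighbors;
\item when $t=k+1$, the private neighbors $x$ of lonely vertices $z$ such that $x$ and $z$ have a common neighbor.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from (F2). By (F2) and (F4), two private neighbors of the same vertex are adjacent. So in (b) or (c), nonadjacent members $x,y$ are private neighbors of distinct vertices $z_x,z_y$, and both $xz_x$ and $yz_y$ lie in triangles. By (F1), we may assume that $x$ is heavy in $F_{xy}$. Then $z_x$ is not full. By (F2) for $xy$, the vertex $z_y$ is full, so $y$ is not heavy.

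In (b), let $x'$ be another private neighbor of $z_x$. The edge $xx'$ belongs to $F_{xy}$. Its only possible flanks of $F_{xy}$-degree at least $t$ are $z_x$ and $y$, and both have been excluded. In (c), the edge $xz_x$ belongs to $F_{xy}$ and has no heavy flank. Both cases contradict (F2).
\end{proof}

Let $L$ be the set of vertices of degree $t$ with no private neighbor in the sets (b) and (c). Let $X$ be the set of all other vertices of degree at least $t$. Each $v\in L$ has $\pi(v)\in\{0,1\}$ private neighbors, and only $O(1)$ vertices of $X$ have degree $t$.

The \emph{basic transfer} is the following. Each vertex of $X$ sends $1$ to each low neighbor. Each vertex of $L$ sends $1$ to its private neighbor and $1/2$ to every other low neighbor. Afterwards, all low vertices outside the set (a) have nonnegative charge.

Each of the $O(1)$ vertices of degree $t$ in $X$ will send only a bounded amount in total. We therefore ignore their charges below.

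If $k_1>k$, then (F3) shows that any two lonely vertices are adjacent, so at most one vertex is lonely.

\begin{lem}\label{lem:far}
Theorem~\ref{thm:tf} holds when $t\ge k+2$.
\end{lem}

\begin{proof}
Let $\sigma=1$ for the first bound and $\sigma=0$ for the second. Assign the charges of Proposition~\ref{prop:charge} with $\mu=(t+1+\sigma)/(t+1-k)$, and perform the basic transfer. With at most one exception, which loses at most $1$ more, a big vertex of degree $d$ has at most $d-1+\sigma$ low neighbors.

A vertex of degree $d\ge t+1$ starts with at least $d-1+\sigma$, which covers what it sends. A vertex of $L$ sends at most $(t+\sigma)/2$. Since $(t-k)/(t+1-k)\ge2/3$, it starts with at least
\[
\tfrac23(t+1+\sigma)-1\ge\tfrac12(t+\sigma).
\]
Big vertices of degree less than $t$ start with nonnegative charge and send nothing. So the total charge is at least $-O(1)$.
\end{proof}

\subsection{Caterpillars}

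Until Section~\ref{sec:end}, let $t=k+1$. The big vertices are then exactly those of $L\cup X$. Let $B$ be the subgraph they induce, and let $b(v)$ be the degree of $v$ in $B$.

\begin{lem}\label{lem:cat}
The second bound of Theorem~\ref{thm:tf} holds when $t=k+1$.
\end{lem}

\begin{proof}
Take $\mu=(k+2)/2$. A vertex of $L$ starts with $k/2$, and a vertex of degree $d\ge k+2$ starts with at least $d-1$. After the basic transfer, $v\in L$ has $(b(v)-1-\pi(v))/2$, and $v\in X$ has at least $b(v)-1$. Apart from $O(1)$ exceptions, the vertices with negative charge are the $z\in L$ with $b(z)=\pi(z)=1$. Let each of them take $1/2$ from its big neighbor. We need two facts.

First, if $v\in L$ has a private neighbor $x$, then every big neighbor $w$ of $v$ has $b(w)\ge2$. Indeed, $x$ and $w$ are nonadjacent, and $xw$ has a heavy flank in $F_{xw}$ by (F3). By (F4) this flank is not $v$, so it is another big neighbor of $w$.

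Second, a vertex $w\in L$ has at most one big neighbor $z$ with $b(z)=1$. Two such neighbors would be nonadjacent, and the only possible heavy flank of the edge joining them is $w$, contrary to (F4).

Now suppose that $z$ takes $1/2$ from $w$. By the first fact, $b(w)\ge2$. If $w\in X$, it has at least $b(w)-1\ge b(w)/2$, which suffices for all its big neighbors. If $w\in L$, then $\pi(w)=0$ by the first fact applied to $w$, since $b(z)=1$. So $w$ has at least $1/2$, and by the second fact it pays only once. The total charge is at least $-O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cat}]
The graph $P_5^{s-1}$ has $k_0=s$ and $k_1=k_1'=s+1$, so Lemma~\ref{lem:cat} gives the lower bound. The inequality $\sat(n,P_5^{s-1})\le(s+\frac2{s+2})\frac n2+O(1)$ is proved in~\cite{BR}.
\end{proof}

\subsection{Lonely vertices}

It remains to prove the first bound when $t=k+1$. Here we use $F_{xy}$ only for low $x$ and $y$. In such a graph every heavy vertex outside $X$ is full, and by (F2), \emph{every edge with no endpoint in $X$ has a heavy flank}.

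Partition $L$ into four sets:
\begin{itemize}
\item $D$, the lonely vertices with a private neighbor;
\item $Z$, the lonely vertices without one;
\item $P$, the vertices whose component in $B$ consists of two vertices of $L$, called \emph{partners};
\item $R$, the rest.
\end{itemize}
A low vertex with exactly two big neighbors, both in $L$, is a \emph{link} between them. A low vertex is \emph{rich} if it has a neighbor in $X$ or at least three big neighbors. Thus each low neighbor of a vertex of $L$ is private, a link, or rich. A link between $v$ and a vertex of $D$ is a \emph{dependent} of $v$. It is \emph{blocked} if $v$ has a private neighbor.

\begin{prop}\label{prop:links}
Let $v\in L$.
\begin{enumerate}[(a)]
\item Any two links from $v$ to lonely vertices are adjacent.
\item If $y$ is a dependent of $v$, then $v$ is not lonely, $v$ and $y$ have no common neighbor, and $y$ is the only link from $v$ to a lonely vertex.
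\item Suppose that $v$ has a private neighbor $p$, and that $y$ is a link from $v$ to a lonely vertex $z$, with $p$ and $y$ nonadjacent. In $F_{py}$, the vertices $p$, $z$, and some big neighbor $w$ of $v$ are heavy, while $v$ and $y$ are not. Moreover:
\begin{enumerate}[(i)]
\item No vertex of $P-\{w\}$ is heavy.
\item Let $r$ be a heavy lonely vertex of $L$, or let $r=w$ if $w\in L$ and $b(w)=1$. Then every neighbor of $r$ other than $y$ has a heavy neighbor besides $r$. In particular, a private neighbor of $r$ is adjacent to $p$.
\item If the component of $v$ in $B$ is a path on three vertices of $L$, then $v$ is its middle vertex.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that two nonadjacent low vertices have a common neighbor $u\in L$, and consider the copy of $H$ through the edge joining them. By (F1) and (F4), exactly one of the two is heavy, and $u$ is not. The heavy one cannot be a link from $u$ to a lonely vertex, because its edge to that vertex would have no heavy flank. This observation proves (a).

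For (b), let $z\in D$ be the other end of $y$, and let $x$ be the private neighbor of $z$. Since $z\in L$, the vertices $x$ and $y$ are nonadjacent. Apply the observation to $F_{xy}$ with $u=z$. If $x$ were heavy, $xz$ would have no heavy flank. So $y$ is heavy and $v$ is not lonely. The heavy flank of $yz$ must be $v$. Thus $y$ and $v$ are both full, and they have no common neighbor by (F4). The last claim now follows from (a).

For (c), the observation shows that $p$ is heavy and that $v$ and $y$ are not. The heavy flank of $py$ must be $z$, and the heavy flank of $pv$ is a big neighbor $w$ of $v$. Note that $p$ is the only heavy low vertex and that $v$ is its only big neighbor.

If a vertex of $P$ is heavy, then the edge to its partner has a heavy flank, which can only be $p$. Its partner is therefore $v$, proving (i). In (ii), $r$ is full and has no heavy neighbor, so the heavy flank of each edge at $r$ is adjacent to the other endpoint. In (iii), if $v$ were an end of the path, then $w$ would be the middle vertex, and the edge from $w$ to the other end would have no heavy flank.
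\end{proof}

\begin{lem}\label{lem:last}
The first bound of Theorem~\ref{thm:tf} holds when $t=k+1$.
\end{lem}

\begin{proof}
Take $\mu=(k+3)/2$. A vertex of $L$ starts with $(k+1)/2$, and a vertex of degree $d\ge k+2$ starts with at least $d$. Perform the basic transfer, and let each vertex of $X$ also send $1$ to each neighbor in $L$. A vertex $v\in L$ with $g(v)$ neighbors in $X$ now has
\[
\frac{b(v)-\pi(v)}2+g(v).
\]
Apart from $O(1)$ exceptions, only the vertices of $D$ have negative charge, and each of them needs $1/2$.

For $z\in D$, let $x$ denote its private neighbor, and let $N=N(z)-\{x\}$. Thus $N$ consists of $k$ vertices, each rich or a dependent. For a blocked $y\in N$, let $v_y$ be its other end and $p_y$ the private neighbor of $v_y$. Part (b) of Proposition~\ref{prop:links} shows that part (c) applies. Write $F_y$ for $F_{p_yy}$, and $w_y$ for the vertex $w$ given there. By (c)(ii), $p_y$ is adjacent to $x$. The vertices $p_y$ are distinct by (b), so \emph{at most $k-1$ members of $N$ are blocked}.

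Suppose that $k\le2$, and take a member of $N$ that is not blocked. If it is rich, it has a neighbor in $X$ and can return $1/2$ to each of its neighbors in $L$. Otherwise it is the unique dependent of a vertex with $b\ge1$ and $\pi=0$, which can send $1/2$ to $z$. Hence we may assume $k\ge3$.

\medskip
\noindent\emph{The rules.}
Let
\[
(\rho,\alpha)=\Big(\frac1{10},\frac15\Big)\ \text{ if }k=3,\qquad(\rho,\alpha)=\Big(\frac1{12(k-2)},\frac16\Big)\ \text{ if }k\ge4.
\]
A \emph{triple} is a low vertex with exactly three big neighbors, all in $L$. A vertex of $P$ is \emph{tight} if both it and its partner have private neighbors. A dependent of $v$ is \emph{thin} if $k=3$ and the component of $v$ in $B$ is a path on three vertices of $L$, all with private neighbors. Apply the following rules in order.
\begin{enumerate}[(R1)]
\item A low vertex with a neighbor in $X$ sends $1/2$ to each neighbor in $L$. Any other low vertex with at least four big neighbors sends $1/4$ to each of them.
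\item A triple with no neighbor in $Z\cup R$ sends $1/6$ to each big neighbor. A triple with exactly one sends $1/4$ to each of its other two big neighbors. A triple with at least two sends $1/10$ to each of these, and $3/10$ to its remaining big neighbor, if any.
\item A vertex of $R$ sends charge along each of its links to the other end. The amount is $2/5$ for an unblocked dependent, $\alpha$ for a blocked dependent that is not thin, and $\rho$ for any other link.
\item A pair of partners that are not tight sends $1/4$ along each of its at most two dependents. A tight vertex sends everything it received under (R1)--(R3) along its partner's dependent, if there is one.
\item Let $k=3$, and let $r$ be the only neighbor in $Z\cup R$ of some triple. Then $r$ sends $1/20$ to each of the triple's other two big neighbors, provided that $r\in R$, or that $r\in Z$ has only one such triple and received at least $1/10$ under (R1)--(R3).
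\end{enumerate}

The rules leave no new deficit at low vertices or at vertices of $Z$. Each pair of partners also keeps a nonnegative total, since a pair that is not tight had at least $1/2$.

A vertex $v\in R$ pays at most $\rho$ for each non-private low neighbor other than a dependent. It therefore ends with at least
\[
\frac{b(v)-1}2+g(v)-\rho\big(k-b(v)\big).
\]
This estimate must be decreased by $\alpha-\rho$ if $v$ has a blocked dependent that is not thin, and it may be increased by $1/10$ if $\pi(v)=0$. On a component of $G[R]$ with $m$ vertices we have $\sum b(v)\ge2m-2$, so the displayed terms sum to at least
\[
f(m)=\frac{m-2}2-\rho\big((k-2)m+2\big).
\]
They sum to at least $f(m)+1$ if the component has a cycle or an edge to $X$. Now $f(m)-m(\alpha-\rho)$ equals $3(m-4)/10$ if $k=3$, and $(m-4)/4+(m-2)\rho$ if $k\ge4$. This is always at least $-1$, and it is nonnegative for $m\ge4$.

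The only component left to check is a three-vertex path with no edge to $X$. By (c)(iii), it has at most one blocked dependent. If $k\ge4$, then $f(3)-(\alpha-\rho)=1/12-\rho\ge0$. If $k=3$, then $f(3)=0$, and either that dependent is thin or some vertex of the path supplies the extra $1/10=\alpha-\rho$. So $R$ has nonnegative total charge.

\medskip
\noindent\emph{The charge received by $z\in D$.}
The \emph{yield} of $u\in N$ is the amount that $z$ receives from or through $u$. We must show that the yields sum to at least $1/2$.

Call $y\in N$ \emph{poor} if it is a dependent of a tight vertex whose partner $w_y$ has no rich neighbor. By the rules, every member of $N$ that is neither poor nor thin yields at least $1/6$. A member that yields less than $1/4$ is a triple with no neighbor in $Z\cup R$, a dependent of a tight vertex, or a blocked dependent of a vertex of $R$.

For blocked $y\in N$, parts (c)(i) and (c)(ii) give the following statement about $F_y$.
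\begin{enumerate}
\item[$(*)$] Each $u\in N-\{y\}$ is adjacent to $p_y$, or has a neighbor in $D-\{z\}$ whose private neighbor is adjacent to $p_y$, or has a heavy neighbor in $X\cup Z\cup R\cup\{w_y\}$.
\end{enumerate}
In particular, if $u\in N-\{y\}$ is a dependent of a vertex of $P-\{w_y\}$, then $u$ is adjacent to $p_y$.

If $y$ is poor or thin, then $b(w_y)=1$, and $w_y$ has a private neighbor $q_y$, which is adjacent to $p_y$ by (c)(ii). So $p_y$ has at most $k-3$ neighbors besides $v_y$, $x$, and $q_y$. Call these its \emph{spare} neighbors.

Let $y$ be poor. Then $w_y$ has exactly $k-1$ links. By (c)(i) and (c)(ii), each of them is a spare neighbor of $p_y$, leads to a lonely vertex, or leads to $R$. Each link leading to $R$ adds $\rho$ to the yield of $y$. A dependent of $w_y$ that lies in $N$ is called the \emph{twin} of $y$; being twins is a symmetric relation. By (b), a twin is the only link from $w_y$ to a lonely vertex. Hence:
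\begin{enumerate}
\item[$(**)$] A poor vertex $y$ with a twin yields at least $(k-2-j)\rho$, where $j$ is the number of spare neighbors of $p_y$ that are links at $w_y$.
\end{enumerate}

\medskip
\noindent\emph{Case 1: $k\ge4$.}
If three members of $N$ are not poor, we are done. Since poor vertices are blocked, there are $k-1$ or $k-2$ of them.

Suppose there are $k-1$. For each poor $y$, the other $k-2$ poor vertices, except for a twin, are spare neighbors of $p_y$. So $y$ has a poor twin and $j=0$, and $y$ yields at least $(k-2)\rho=1/12$. The number of poor vertices is then even, hence at least $4$. The total yield is at least $4/12+1/6=1/2$.

Suppose there are $k-2$, and let $u$ and $u'$ be the other members of $N$. We may assume that $u$ yields less than $1/4$.

First let $u$ be a triple with no neighbor in $Z\cup R$, or a dependent of a tight vertex. Fix a poor $y$, and consider $u$ and the $k-3$ other poor vertices. If $u$ is a triple, it is not adjacent to $w_y$. By $(*)$, each of these $k-2$ vertices, unless it is the twin of $y$, accounts for a different spare neighbor of $p_y$. That spare neighbor is either the vertex itself or a private neighbor of a vertex of $D$, so it is not a link at $w_y$. Again $y$ has a twin and $j=0$. The total yield is at least $(k-2)/12+2/6\ge1/2$.

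Now let $u$ be a blocked dependent of a vertex of $R$. Then $u'$ is not blocked. By $(*)$, the neighbors of $p_u$ are exactly $v_u$, $x$, and the $k-2$ poor vertices. Applying $(*)$ again, $u'$ has a neighbor in $X\cup Z\cup R$, and so it yields at least $1/4$. Since $1/6+1/4+(k-2)\rho=1/2$, it suffices to show that each poor $y$ yields at least $\rho$.

If $y$ has a twin, then the twin is blocked and is not $u$, so it is poor. The $k-4$ remaining poor vertices are spare neighbors of $p_y$. Thus $j\le1$, and $(**)$ applies.

If $y$ has no twin, then the spare neighbors of $p_y$ are exactly the $k-3$ other poor vertices. So $y$ yields at least $\rho$ unless all $k-1$ links at $w_y$ lead to lonely vertices. Suppose that they do. They form a clique by (a), and each has two big neighbors, so none is adjacent to $q_y$. Apply (c) to $w_y$, its private neighbor $q_y$, and one of these links. By (c)(ii) with $r=v_y$, either $y$ is adjacent to $q_y$ or $z$ is heavy. In the latter case, $x$ is adjacent to $q_y$. However, $k-1$ members of $N$ are blocked, so $(*)$ and the degree bound give
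\[
N(x)=\{z\}\cup\{p_{y'}:y'\in N\text{ blocked}\},\qquad
N(y)=\{z,v_y\}\cup\{p_{y'}:y'\in N-\{y\}\text{ blocked}\}.
\]
As $y$ has no twin, $q_y$ belongs to neither set. This contradiction completes Case~1.

\medskip
\noindent\emph{Case 2: $k=3$.}
We may assume that no member of $N$ has a neighbor in $X$, and that $N=\{y,u,u'\}$ with $y$ poor or thin. Then $p_y$ has no spare neighbor. By $(*)$, each of $u$ and $u'$ is a triple with a neighbor in $Z\cup R$, a dependent of a vertex of $R$, or the twin of the poor vertex $y$. Thin vertices yield $1/10$, and by $(**)$, poor vertices with twins yield at least $1/10$. Hence $u$ and $u'$ each yield at least $1/10$.

One of them, say $u'$, is not blocked. If it is a dependent, it yields $2/5$ and we are done. So $u'$ is a triple yielding at least $1/4$. If $u$ is not blocked, it too yields at least $1/4$, so assume that $u$ is blocked.

If $y$ is thin or has a twin, put $y^*=y$. Then $y$ and $u$ each yield at least $1/10$. Otherwise put $y^*=u$. In that case $v_u\in R$, and $(*)$ gives $N(p_u)=\{v_u,x,y\}$. So $u$ is not thin, and it yields $1/5$. Either way, it suffices to show that $u'$ yields at least $3/10$. This follows from (R2) and (R5), unless $u'$ has exactly one neighbor $r$ in $Z\cup R$ and $r\in Z$. We show that $r$ then meets the conditions of (R5).

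Work in $F_{y^*}$. The neighborhood of $p_{y^*}$ is $\{v_y,x,q_y\}$ or $\{v_u,x,y\}$. It contains no neighbor of $r$, and by (c)(ii) no vertex of $D-\{z\}$ is heavy. A vertex of $P$ is heavy only if it is $w_y$ and $y$ is poor with a twin. In that event $w_y$ has no rich neighbor and no link to $Z$, so it has no common neighbor with $r$.

It follows from (c)(ii), applied to $z$, that $r$ is heavy. The three neighbors of $r$ other than $u'$ are not adjacent to $z$. By (c)(ii), each of them has a neighbor in $X\cup Z\cup R$ besides $r$. So $u'$ is the only triple whose unique neighbor in $Z\cup R$ is $r$. These three vertices are not all links to lonely vertices, since by (a) they would then have degree at least $4$. One of them therefore has a neighbor in $X$, is a triple with at least two neighbors in $Z\cup R$, or is a link to $R$. Thus $r$ receives at least $1/10$, rule (R5) applies, and $u'$ yields at least $1/4+1/20=3/10$.

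\medskip
Every vertex of $D$ receives at least $1/2$. The total charge is at least $-O(1)$, and Proposition~\ref{prop:charge} completes the proof.
\end{proof}

\subsection{Sharpness and further remarks}\label{sec:end}

Two more examples finish the proof of Theorem~\ref{thm:sharp}.

\begin{ex}
For $t\ge k+2$, the double star $S_{k+1,t}$ attains the first bound of Theorem~\ref{thm:tf}, since $\sat(n,S_{k+1,t})=\frac{(k+1)(t+1)}{t+2}\cdot\frac n2+O(1)$ by~\cite{BR}.

For $t=k+1$, take two copies of $K_k$ and subdivide each edge once. Join the original vertices of the two copies by a perfect matching, and attach a leaf to each original vertex. This graph $Q$ has $k(k+3)$ vertices, of which $2k$ have degree $k+1$ and the rest are low. Its completion $G_0$ is triangle-free and has average degree $k+2/(k+3)$. Distinct low vertices of $2G_0$ have distinct sets of big neighbors.

If an endpoint $x$ of a nonedge is big, use the core $\{x\}$, which gives $K_{1,k+2}$. If $x$ and $y$ are low, we may assume that $x$ has a big neighbor $z$ not adjacent to $y$. Use the core $\{x,z,z'\}$, where $z'$ is the big neighbor of $z$. A triangle in the resulting graph would be $xyz$ or $xyz'$, and neither exists. All edges of this graph have $\wt_0=k$ and $\wt_1=k+1$. Finally, $G_0$ has no vertex of degree $k+2$ and no path on three big vertices. So Proposition~\ref{prop:union} gives a triangle-free graph attaining the first bound.
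\end{ex}

\begin{ex}\label{ex:tf2}
Let $t>k$ and $\mathcal F=\{C(k+1,t,k+1),\,C(t,k+1,t)\}$. The union $H$ of these trees has $k_0=k$, $k_1=k+1$, and $k_1'=t$. The completion $G_0$ of $S_{t+1,t+1}$ has average degree $k+(t+1-k)/(t+1)$. It has no path on three big vertices, so it contains neither tree.

Consider a nonedge $xy$ of $2G_0$. Suppose that $x$ is low, with big neighbor $z$, and let $z'$ be the big neighbor of $z$. The $k-1$ low neighbors of $x$ lie in other copies of the double star. If $y\ne z'$, then $x,z,z'$ is the spine of a copy of $C(k+1,t,k+1)$ in which $y$ is a leaf at $x$. If $y=z'$, then $z,x,z'$ is the spine of a copy of $C(t,k+1,t)$. If instead $x$ and $y$ are both big, then $y$, $x$, and the big neighbor of $x$ form the spine of a copy of $C(k+1,t,k+1)$. By Proposition~\ref{prop:union}, $H$ attains the second bound of Theorem~\ref{thm:tf}.
\end{ex}

The equality $k_1'=1$ holds exactly when $H$ has a component $K_{1,k+1}$ or $S_{k+1,k+1}$. By \eqref{br1} and Theorem~\ref{thm:small}, these are the only graphs for which $\sat(n,H)$ can be $k_0n/2+o(n)$. Balanced double stars do have this saturation number~\cite{FFGJ}.

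Two questions remain open. We have not determined the best coefficient for triangle-free graphs with $2\le k_1'\le k_0$, where Theorem~\ref{thm:small} gives a lower bound. Also, apart from the stars, the double stars, the caterpillars $P_5^{s-1}$, and the joins in Example~\ref{ex:star}, our extremal graphs $H$ are disconnected. Stronger bounds may hold for connected graphs at some values of the parameters.

\end{document}
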